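# Decide in Advance How Long to Look: Optimal Search When the Distribution Is Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A searcher draws offers from an unknown distribution, discounts the future, and can recall past offers. We determine, for every discount factor, the largest fraction of the informed searcher's expected payoff that she can guarantee ex ante. This answers a question left open by Schlag and Zapechelnyuk (2021), whose rule guarantees 1/4. The optimal fraction exceeds $1/e$ and approaches $1/e$ as the searcher becomes patient. It is attained by choosing the number of draws in advance, as proposed by Stigler. We also find the exact guarantee when offers cannot be recalled, and when offers have a known upper bound and the outside option is at least 1/36 of that bound.

*JEL Classification:* C44, D81, D83

## 1. Introduction

Many economic decisions begin with a search. A consumer collects quotes, a worker waits for offers, a firm tries out designs. Each of them has to decide when to stop.

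Stigler (1961) suggested fixing the number of draws beforehand and taking the best one. His rule was displaced by the *reservation rule*, which stops at the first offer above a cutoff and is optimal when the distribution of offers is known (McCall, 1970; Weitzman, 1979). But a newcomer to a market rarely knows this distribution, and a wrong cutoff can cost her almost everything. What fraction of the informed searcher's payoff can she secure? Which rule secures it?

We answer these questions in the standard model with discounting and free recall. A rule is evaluated at the outset by the ratio of its expected payoff to that of a searcher who knows the distribution. Its *guarantee* is the infimum of this ratio over all distributions. Rules may randomize and may use past offers in any way.

Our main result is that Stigler's rule has the best guarantee. With discount factor $\delta$, the searcher should take $k=\delta/(1-\delta)$ draws, whatever they turn out to be. If $k$ is not an integer, she randomizes between the two neighboring integers. We obtain the guarantee in closed form. It equals $1/2$ when $\delta\le 1/2$, it equals $\delta^k$ when $k$ is an integer, and it tends to $1/e$ as $\delta\to1$.

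We then examine two variations. When offers have a known upper bound, it pays to react to them. The optimal rule sets a deadline that is earlier when the best offer so far is higher. We prove this whenever the outside option is at least 1/36 of the bound. When there is no recall and no outside option, the optimal rule skips a fixed number of offers and then accepts the first that beats all earlier ones. Its guarantee tends to approximately 0.2815.

**Related Literature.** The closest paper is Schlag and Zapechelnyuk (2021), whose model and payoff ratio we use. They require a rule to perform well after every history. Under this requirement the best guarantee is 1/4 when offers are unbounded, and it is at least 2/3 when offers are bounded and the outside option is at least 1/6 of the bound. These numbers are lower bounds for the ex-ante problem, and they are the best earlier bounds we know of. The introduction of their arXiv version describes the ex-ante problem as unsolved. We borrow from them the idea of balancing a distribution with no useful offers against one with a rare high offer.

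Rothschild (1974) and Bikhchandani and Sharma (1996) study a searcher who has a prior over distributions. Gastwirth (1976) shows that reservation rules are sensitive to misspecification. Parakhonyak and Sobolev (2015) and Auster and Che (2025) dispense with priors and minimize ex-post regret, measured as a payoff difference. In Morgan and Manning (1985), sampling in batches can be optimal because it saves time. This motive is absent here, as offers arrive one per round.

Our problem is also related to prophet inequalities. Correa et al. (2019) prove a tight bound of $1/e$ for an unknown distribution with a finite horizon, no discounting, and no recall. Their optimal rule is the secretary rule, and their upper bound uses Ramsey's theorem. Babaioff et al. (2009) give approximation algorithms for secretary problems with discounting, and Kim and Perchet (2026) study prophet inequalities with discounted rewards. The rule in our no-recall result appears in Rasmussen and Pliska (1975), whose objective is to select the best-ranked item.

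Our upper bounds for unbounded offers adapt a device from the secretary literature, namely, uniform draws with a Pareto prior on the endpoint (Stewart, 1978; Samuels, 1981; see Ferguson, 1989). We raise these draws to a high power and, in the main result, tie the Pareto index to the discount factor.

Section 2 presents the model and the main result. Section 3 treats the two variations, and Section 4 offers closing remarks. The proofs are collected in Appendix A.

## 2. Search with a Fixed Sample

### 2.1. Formal Setting

A searcher has an outside option $x_0>0$. Offers $x_1,x_2,\dots$ are drawn independently from a distribution $F$ on $X=[0,\infty)$ with a finite mean. Let $y_t=\max\{x_0,\dots,x_t\}$. Stopping in round $t\ge0$ yields $\delta^ty_t$, where $\delta\in(0,1)$. Never stopping yields zero. Throughout we write
$$k=\frac{\delta}{1-\delta}.$$

A *rule* is a possibly randomized stopping time $\tau$. It may depend on $\delta$ and $x_0$, but not on $F$. Its expected payoff is $U(\tau,F)=\mathbb E_F[\delta^\tau y_\tau]$.

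A searcher who knows $F$ obtains $V(F)=\sup_\tau U(\tau,F)$. It is well known (Weitzman, 1979) that
$$V(F)=\max\{x_0,c_F\},\quad\text{where $c_F$ is the unique solution of}\quad c=k\,\mathbb E_F[(x_1-c)_+]. \tag{1}$$
The number $c_F$ is the *reservation value*. When it is positive, it is the expected payoff from waiting for the first offer above $c_F$ and accepting that offer.

**Definition 1.** The *guarantee* of a rule $\tau$ is
$$R(\tau)=\inf_F\frac{U(\tau,F)}{V(F)}.$$
Let $R^*=\sup_\tau R(\tau)$. A rule is *optimal* if its guarantee equals $R^*$.

A rule has a *fixed sample* if $\tau$ is chosen, possibly at random, before any offer is seen. To state our main result, write
$$k=m+b,\quad\text{where $m\ge0$ is an integer and $0<b\le1$,}$$
and define
$$\rho(\delta)=\frac{k\,\delta^m}{k+b},\qquad \alpha=\frac{b(k+1)}{k+b}\in(0,1].$$

**Theorem 1.** *For every $\delta\in(0,1)$ and every $x_0>0$, we have $R^*=\rho(\delta)$. The fixed-sample rule that takes $m+1$ draws with probability $\alpha$ and $m$ draws otherwise is optimal.*

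Appendix A.2 contains the proof.

The rule resolves a conflict between two risks. All offers may be worthless. Then searching only delays the outside option, and the payoff ratio of a fixed sample is $\mathbb E[\delta^\tau]$. Alternatively, almost all of the value may come from a very rare and very high offer. The chance of finding it is then nearly proportional to the number of draws, and the ratio approaches $\mathbb E[\tau\delta^\tau]/k$. The rule in Theorem 1 makes both ratios equal to $\rho(\delta)$.

One might expect to do better by stopping as soon as an exceptional offer arrives. The obstacle is that an offer which dwarfs all earlier ones may itself be dwarfed by the next. We construct a prior under which one more draw in round $t$ raises the best offer, in expectation, by a factor of almost $1+1/(b+t)$. This factor does not depend on what has been observed, so the observations do not help in deciding when to stop.

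**Remark 1.** Since $1/\rho(\delta)=(1+1/k)^m(1+b/k)$, we have $1/e<\rho(\delta)\le1/2$. The upper bound is attained if and only if $\delta\le1/2$, and $\rho(\delta)\to1/e$ as $\delta\to1$.

### 2.2. Discussion

We comment on the scope of Theorem 1.

**Hindsight.** Consider the more demanding benchmark
$$H(F)=\mathbb E_F\Big[\sup_t\delta^ty_t\Big]\ge V(F),$$
which is the payoff of someone who foresees all offers. We prove that the fixed-sample rule earns at least $\rho(\delta)H(F)$. Hence Theorem 1 remains true, with the same constant, when $V$ is replaced by $H$.

**Priors.** A Bayesian searcher cannot earn more than the average of $V(F)$ under her prior. So the fixed-sample rule earns at least the fraction $\rho(\delta)$ of her optimal payoff, whatever her prior is.

**Commitment.** Our criterion is an ex-ante one. The searcher adopts a plan and follows it. If a guarantee must hold after every history, then 1/4 is the best possible (Schlag and Zapechelnyuk, 2021). Commitment thus raises the guarantee by a factor between $4/e$ and 2.

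**Evidence.** De los Santos et al. (2012) find that the browsing behavior of online book buyers is described better by fixed samples than by reservation rules. Theorem 1 shows that fixed samples can be optimal even when sequential search is available at no extra cost.

### 2.3. Example

Let $\delta=0.6$, so $k=1.5$. Every reservation rule has a guarantee of zero. If it accepts $x_0$, it forgoes arbitrarily high offers. If it rejects $x_0$, it never stops when all offers are worthless.

A sample of one draw yields the ratio 0.6 when offers are worthless and 0.4 when a rare offer dominates. For two draws these ratios are 0.36 and 0.48. Taking two draws with probability $\alpha=5/8$, and one draw otherwise, yields 0.45 in both cases. By Theorem 1, no distribution pushes this rule below 0.45, and no other rule guarantees more. Table 1 reports further values.

| $\delta$ | 1/2 | 0.6 | 2/3 | 3/4 | 0.9 | 0.99 |
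|---|---|---|---|---|---|---|
| Expected number of draws | 1 | 1.625 | 2 | 3 | 9 | 99 |
| Guarantee $\rho(\delta)$ | 0.500 | 0.450 | 0.444 | 0.422 | 0.387 | 0.370 |

*Table 1. Optimal sample sizes and guarantees.*

## 3. Variations

Theorem 1 assumes that offers are unbounded and can be recalled. We relax these assumptions one at a time.

### 3.1. Search with Bounded Offers

Suppose the searcher knows that offers lie in $X=[0,1]$, and let $x_0\in(0,1]$. Guarantees are now computed over distributions on $[0,1]$.

Let $\xi$ be uniform on $(0,1)$ and drawn once, before the search starts. A *deadline* $T\ge0$ is rounded to the random integer $\lceil T-\xi\rceil$. If $T=n+f$ with $n$ an integer and $0\le f<1$, define
$$g_T(\beta)=\mathbb E\big[\beta^{\lceil T-\xi\rceil}\big]=\beta^n(1-f+f\beta),\qquad\beta\in[0,1],$$
with the convention $0^0=1$.

Consider a searcher who holds $y$ and waits until the deadline $T$ for an offer of value 1. If this offer never comes, she loses the fraction $1-g_T(\delta)$ of her payoff. Suppose instead that it comes with probability $\sigma$ per round. Waiting indefinitely for it is worth
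$$v=\varphi(\sigma):=\frac{k\sigma}{1+k\sigma},\qquad\text{and}\qquad \delta(1-\sigma)=\beta(v):=1-\frac{1-\delta}{1-v}. \tag{2}$$
If $v>y$, giving up at the deadline loses the fraction $g_T(\beta(v))(1-y/v)$ of the optimal payoff. The largest loss of this kind is
$$M(T,y)=\max_{v\in(0,\delta]}\ g_T(\beta(v))\Big(1-\frac yv\Big)_+ .$$

The function $M$ is continuous in $T$, nonincreasing in both arguments, and at most $g_T(\delta)$. Since $g_T(\delta)$ decreases strictly from 1 to 0, there is a unique $T_0\ge0$ such that
$$1-g_{T_0}(\delta)=M(T_0,x_0).$$
Denote this common value by $L$, and note that $L\le1/2$. For $y\in[x_0,1]$ let
$$T(y)=\min\{T\ge0: M(T,y)\le L\}.$$
Then $T(y)$ is nonincreasing and at most $T_0$. The *deadline rule* stops in the first round $t$ such that $t+\xi\ge T(y_t)$.

**Theorem 2.** *Let $X=[0,1]$.*

*(i) For all $\delta$ and $x_0$ we have $\rho(\delta)\le R^*\le1-L$. Moreover, $R^*\to\rho(\delta)$ as $x_0\to0$.*

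*(ii) If $x_0\ge1/36$ or $\delta\le1/2$, then $R^*=1-L$ and the deadline rule is optimal.*

Appendix A.3 contains the proof.

The deadline rule can err in two ways. It can stop before an offer above the reservation value arrives, and it can continue after such an offer has arrived. By construction, each error alone costs at most the fraction $L$. The work lies in showing that the two errors together cost no more than $L$. The second error requires offers of intermediate value. For a given reservation value, such offers must be frequent, and this makes the first error less likely.

To illustrate, let $\delta=0.9$ and $x_0=1/6$. Then $T_0\approx3.55$ and $R^*\approx0.689$. The searcher stops for sure in rounds 1, 2, and 3 if her best offer exceeds approximately 0.37, 0.27, and 0.20, respectively. She never goes beyond round 4.

**Remark 2.** We do not claim that 1/36 is the smallest constant for which part (ii) holds. However, some restriction on $x_0$ is needed when $\delta>1/2$. In that case $1-L\ge1/2>\rho(\delta)$, so part (i) implies $R^*<1-L$ for all small $x_0$.

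### 3.2. Search without Recall

Return to $X=[0,\infty)$, and suppose that a rejected offer is lost. There is no outside option, so $x_0=0$, and a rule earns $U(\tau,F)=\mathbb E_F[\delta^\tau x_\tau]$. The informed searcher has no use for recall and earns $V(F)=c_F$. Guarantees are computed over distributions with a positive finite mean.

For $t\ge1$ define
$$S_t=\sum_{i>t}\frac{\delta^i}{i-1},\qquad w_t=tS_t,$$
and let $w_0=\delta$. The ratio $S_t/\delta^t$ decreases strictly to zero. Let $n$ be the number of integers $t\ge1$ with $S_t>\delta^t$. We have
$$w_t=\delta^{t+1}+tS_{t+1}\quad\text{for all } t\ge0. \tag{3}$$
So $w_{t+1}-w_t=S_{t+1}-\delta^{t+1}$, and $w_t$ is maximized at $t=n$.

The *record rule* rejects the first $n$ offers and then accepts the first offer that is the best so far. Ties are broken by attaching to each offer an independent uniform label. If $n=0$, the rule accepts the first offer.

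**Theorem 3.** *Without recall, $R^*=w_n/k$ for every $\delta\in(0,1)$, and the record rule is optimal.*

Appendix A.4 contains the proof.

The searcher must now judge each offer when it arrives, so she uses the early offers as a yardstick. A longer trial period gives a better yardstick but delays the payoff. As in Theorem 1, the magnitudes of the offers do not help to improve the guarantee.

**Remark 3.** If $\delta\le1-1/e$, then $n=0$ and $R^*=1-\delta$. If $\delta=0.9$, then $n=4$ and $R^*\approx0.302$. As $\delta\to1$, approximating the sums by integrals gives
$$R^*\to\max_{a>0}\ a\int_a^\infty\frac{e^{-u}}{u}\,du\approx0.2815.$$

## 4. Conclusion

We have determined how much of the informed payoff a searcher can secure when she does not know the distribution of offers. The form of the optimal rule depends on two features of the environment.

*Bounds.* When offers are unbounded and can be recalled, no use of past offers improves on a fixed sample. A known bound tells the searcher how much she can still gain, and she should then stop sooner after better offers.

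*Recall.* Recall is worthless to a searcher who knows the distribution. For a very patient searcher who does not know it, the guarantee is about 37% with recall and about 28% without.

One case is not fully resolved. When offers are bounded, $\delta>1/2$, and the outside option is below 1/36 of the bound, we have upper and lower bounds on the guarantee and its limit as the outside option vanishes, but not its exact value.

## Appendix A. Proofs

We write $\mathbb E[W;A]$ for the expectation of $W$ times the indicator of the event $A$.

### A.1. Two Lemmas

The first lemma is used to establish guarantees. Recall the function $\varphi$ from (2).

**Lemma 1.** *(a) For every $x_0\ge0$,*
$$H(F)\le x_0+\int_{x_0}^\infty\varphi(1-F(x))\,dx.$$

*(b) For every integer $t\ge1$ and every $\sigma\in[0,1]$,*
$$1-(1-\sigma)^t\ge\frac{t\sigma}{1+(t-1)\sigma}.$$

*Proof.* (a) For $x\ge x_0$, let $\nu(x)$ be the first round with an offer above $x$. For every $t$,
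$$\delta^ty_t\le x_0+\int_{x_0}^\infty\delta^t\,\mathbf 1\{y_t>x\}\,dx\le x_0+\int_{x_0}^\infty\delta^{\nu(x)}dx.$$
With $\sigma=1-F(x)$ we have $\mathbb E[\delta^{\nu(x)}]=\delta\sigma/(1-\delta+\delta\sigma)=\varphi(\sigma)$.

(b) Bernoulli's inequality gives $(1-\sigma)^{t-1}(1+(t-1)\sigma)\le(1-\sigma^2)^{t-1}\le1$. Hence $(1-\sigma)^t\le(1-\sigma)/(1+(t-1)\sigma)$, which is the claim. ∎

The second lemma describes the prior used for the upper bounds. Fix $\varepsilon>0$ and $b>0$. Draw $\theta\ge1$ with $\Pr(\theta>u)=u^{-(1+\varepsilon b)}$ for $u\ge1$. Given $\theta$, draw the offers independently from
$$F_\theta(x)=(x/\theta)^\varepsilon,\qquad x\in[0,\theta].$$
Let $Y_t=\max\{1,x_1,\dots,x_t\}$. Let $\mathbb E_t$ denote the expectation conditional on the first $t$ offers and on the rule's own randomization.

**Lemma 2.** *Under this prior the following hold.*

*(a) $\mathbb E_t[x_{t+1};x_{t+1}>Y_t]\le Y_t/(b+t)$ and $\mathbb E_t[x_{t+1};x_{t+1}\le Y_t]\le\varepsilon Y_t$.*

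*(b) $Y_t/(b+t)$ is a nonnegative supermartingale.*

*(c) As $\varepsilon\to0$, we have $\mathbb E[c_{F_\theta}]\to k/b$ and $\mathbb E[\max\{1,c_{F_\theta}\}]\to1+k/b$.*

*Proof.* (a) As a function of $\theta$, the likelihood of an offer $x$ is proportional to $\theta^{-\varepsilon}\mathbf 1\{\theta\ge x\}$. So after $t$ offers the posterior probability that $\theta>u$ is $(Y_t/u)^a$ for $u\ge Y_t$, where $a=1+\varepsilon(b+t)$. For $x\ge Y_t$, the conditional probability that $x_{t+1}>x$ is therefore
$$\int_x^\infty\big(1-(x/\theta)^\varepsilon\big)\,aY_t^a\theta^{-a-1}d\theta=\frac{\varepsilon}{a+\varepsilon}\Big(\frac{Y_t}{x}\Big)^a.$$
It follows that
$$\mathbb E_t[x_{t+1};x_{t+1}>Y_t]=\frac{\varepsilon}{a+\varepsilon}\cdot\frac{aY_t}{a-1}=\frac{a}{a+\varepsilon}\cdot\frac{Y_t}{b+t}\le\frac{Y_t}{b+t}.$$
For the second inequality, note that for each $\theta\ge Y_t$,
$$\int_0^{Y_t}x\,dF_\theta(x)=\Big(\frac{Y_t}{\theta}\Big)^\varepsilon\frac{\varepsilon Y_t}{1+\varepsilon}\le\varepsilon Y_t.$$

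(b) By (a), $\mathbb E_t[Y_{t+1}]\le Y_t+Y_t/(b+t)=(b+t+1)Y_t/(b+t)$.

(c) By scaling, $c_{F_\theta}=\gamma\theta$, where $\gamma\in(0,1)$ solves
$$\gamma=k\int_\gamma^1(1-x^\varepsilon)\,dx.$$
The function $(1-x^\varepsilon)/\varepsilon$ is bounded above by $-\ln x$ and converges to it as $\varepsilon\to0$. So $\gamma\le k\varepsilon$, and dominated convergence gives $\gamma/\varepsilon\to k$. In particular, $\gamma^{\varepsilon b}\to1$. The claims now follow from
$$\mathbb E[\gamma\theta]=\frac{\gamma(1+\varepsilon b)}{\varepsilon b},\qquad \mathbb E[\max\{1,\gamma\theta\}]=1+\int_1^\infty\Big(\frac\gamma u\Big)^{1+\varepsilon b}du=1+\frac{\gamma^{1+\varepsilon b}}{\varepsilon b}.\qquad∎$$

### A.2. Proof of Theorem 1

*The fixed-sample rule guarantees $\rho(\delta)$.* Let $\tau$ be this rule. Using $1-\delta=1/(k+1)$ and $\delta(m+1)-m=b/(k+1)$, we compute
$$\mathbb E[\delta^\tau]=\delta^m\Big(1-\frac{b}{k+b}\Big)=\rho(\delta),\qquad \mathbb E[\tau\delta^\tau]=\delta^m\Big(m+\frac{b^2}{k+b}\Big)=k\rho(\delta).$$
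Since $\tau-1\le m\le k$, Lemma 1(b) gives $1-(1-\sigma)^\tau\ge\tau\sigma/(1+k\sigma)$. This inequality also holds when $\tau=0$. Hence, for all $\sigma\in[0,1]$,
$$\mathbb E\big[\delta^\tau(1-(1-\sigma)^\tau)\big]\ge\frac{\sigma\,\mathbb E[\tau\delta^\tau]}{1+k\sigma}=\rho(\delta)\varphi(\sigma).$$
As $\tau$ is independent of the offers, Lemma 1(a) yields
$$U(\tau,F)=x_0\,\mathbb E[\delta^\tau]+\int_{x_0}^\infty\mathbb E\big[\delta^\tau(1-F(x)^\tau)\big]dx\ \ge\ \rho(\delta)H(F)\ \ge\ \rho(\delta)V(F).$$

*No rule guarantees more.* Rescale so that $x_0=1$, and use the prior of Lemma 2 with $b=k-m$. Then $y_t=Y_t$.

We have $\delta^{t+1}(b+t+1)\ge\delta^t(b+t)$ if and only if $t\le m$, with equality at $t=m$. So $\delta^t(b+t)\le\delta^mk$ for all $t$. Let $\tau$ be any rule. By Lemma 2(b) and optional stopping for nonnegative supermartingales,
$$\mathbb E[U(\tau,F_\theta)]\le\delta^mk\ \mathbb E\Big[\frac{Y_\tau}{b+\tau};\ \tau<\infty\Big]\le\frac{\delta^mk}{b}. \tag{4}$$
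By (1), the left-hand side is at least $R(\tau)\,\mathbb E[\max\{1,c_{F_\theta}\}]$. Letting $\varepsilon\to0$ and using Lemma 2(c), we obtain $R(\tau)(1+k/b)\le\delta^mk/b$. That is, $R(\tau)\le\rho(\delta)$. ∎

### A.3. Proof of Theorem 2

The function $g_T(\beta)$ is nonincreasing in $T$, and it is nondecreasing and convex in $\beta$. It satisfies $g_T(\beta)=\beta^jg_{T-j}(\beta)$ for integers $0\le j\le T$. Being a product of nonnegative affine functions of $\beta$, it is also log-concave in $\beta$. Since $g_T(1)=1$, this implies
$$g_T\big(1-\lambda(1-\beta)\big)\ge g_T(\beta)^\lambda\quad\text{for all }\lambda\in(0,1]. \tag{5}$$

**Part (i).** The inequality $R^*\ge\rho(\delta)$ follows from Theorem 1.

To find the limit, rescale so that the outside option is 1 and offers lie in $[0,1/x_0]$. Extend any rule to unbounded offers by stopping when an offer exceeds $1/x_0$. Then (4) gives
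$$R^*\,\mathbb E\big[\max\{1,c_{F_\theta}\};\ \theta\le1/x_0\big]\le\delta^mk/b.$$
Let $x_0\to0$, using monotone convergence, and then let $\varepsilon\to0$. We obtain $\limsup_{x_0\to0}R^*\le\rho(\delta)$.

It remains to show that $R^*\le1-L$. Fix a rule, and let $\tau_0$ be the random round in which it stops when all offers are zero. Against the point mass at zero, its ratio is $\mathbb E[\delta^{\tau_0}]$. If this is at most $1-L$, we are done.

Otherwise $\mathbb E[\delta^{\tau_0}]=g_T(\delta)$ for some $T<T_0$. Then $L>0$, so the maximum in $M(T_0,x_0)$ is attained at some $v>x_0$. Let $\beta=\beta(v)$. Let $\psi$ be the piecewise linear function on $[0,1]$ with $\psi(0)=0$ and $\psi(\delta^t)=\beta^t$ for all integers $t\ge0$. Its slope on $[\delta^{t+1},\delta^t]$ is $(\beta/\delta)^t(1-\beta)/(1-\delta)$, which is nonincreasing in $t$. So $\psi$ is convex, and Jensen's inequality gives
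$$\mathbb E[\beta^{\tau_0}]\ge\psi(g_T(\delta))=g_T(\beta)\ge g_{T_0}(\beta).$$

Now let offers equal 1 with probability $\sigma=\varphi^{-1}(v)$ and 0 otherwise. The informed searcher earns $v$. The rule can do no better than to stop as soon as a 1 arrives. So it earns at most
$$\mathbb E\big[v(1-\beta^{\tau_0})+x_0\beta^{\tau_0}\big]\le v-g_{T_0}(\beta)(v-x_0)=(1-L)v.$$

**Part (ii).** Let $j(z)$ be the number of positive integers strictly below $T(z)$. We need the following inequality.

**Lemma 3.** *Suppose that $x_0\ge1/36$ or $\delta\le1/2$. For all $x_0\le y\le z\le1$ and all $v\in(0,\delta]$,*
$$g_{T(y)}(\beta(v))\,(vz-y)\le L\,vz\,\beta(v)^{j(z)}.$$

We first derive part (ii) from Lemma 3 and then prove the lemma. Let $\tau$ be the deadline rule, and write $D(y)=\lceil T(y)-\xi\rceil$. Fix $F$ and let $c=c_F$.

If $c\le x_0$, then $V(F)=x_0$. Since $\tau\le D(x_0)$, we have $U(\tau,F)\ge x_0g_{T_0}(\delta)=(1-L)V(F)$.

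Suppose that $c>x_0$, so $V(F)=c$. Let $\sigma=1-F(c)>0$, $v=\varphi(\sigma)$, and $\beta=\beta(v)=\delta(1-\sigma)$. Let $\nu$ be the first round with an offer above $c$, and let $Z=x_\nu$. The variables $\nu$, $Z$, and $\xi$ are independent, and $c=\mathbb E[\delta^\nu Z]=v\,\mathbb E[Z]$. On the event $\tau<\nu$, the expectation of $\delta^\nu Z$ given the information in round $\tau$ is $\delta^\tau c$. Therefore
$$c-U(\tau,F)=\mathbb E\big[\delta^\nu Z-\delta^\tau y_\tau;\ \tau\ge\nu\big]+\mathbb E\big[\delta^\tau(c-y_\tau);\ \tau<\nu\big]. \tag{6}$$

*Stopping too late.* If $\tau\ge\nu$, then $y_\tau\ge Z$ and $\tau\le\max\{\nu,D(Z)\}$. So the first term in (6) is at most the expectation of the nonnegative variable
$$Z\big(\delta^\nu-\delta^{\max\{\nu,D(Z)\}}\big).$$
This variable is zero if $\nu>j(Z)$, and it is always at most $Z\delta^\nu(1-\delta^{D(Z)})$. For each $z$ we have $\mathbb E[1-\delta^{D(z)}]\le L$, because $T(z)\le T_0$. Also, $\mathbb E[\delta^\nu;\nu\le j]=v(1-\beta^j)$. Hence the first term in (6) is at most
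$$Lv\,\mathbb E\big[Z(1-\beta^{j(Z)})\big]. \tag{7}$$

*Stopping too early.* Take the offers before round $\nu$ from an auxiliary sequence, independent of $(\nu,Z,\xi)$, that is drawn from $F$ conditioned on $[0,c]$. If $\sigma=1$, let this sequence be identically zero. Let $y'_t$ and $\tau'$ be the best value and the stopping round along this sequence. Since $\delta^t\Pr(\nu>t)=\beta^t$, the second term in (6) equals $\mathbb E[\beta^{\tau'}(c-y'_{\tau'})]$.

Fix the auxiliary sequence. Let $t$ be the first round with $T(y'_t)<t+1$, and let $y=y'_t\in[x_0,c]$. The rule does not stop before round $t$, so $y'_{\tau'}\ge y$. If $T(y)\le t$, then $\tau'=t$. Otherwise $\tau'=t+1$ with probability $T(y)-t$, and $\tau'=t$ with the remaining probability. In both cases the expectation of $\beta^{\tau'}$ over $\xi$ is at most $g_{T(y)}(\beta)$.

Now apply Lemma 3 with $z=Z$ and take the expectation over $Z$. This gives
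$$g_{T(y)}(\beta)(c-y)\le Lv\,\mathbb E\big[Z\beta^{j(Z)}\big]. \tag{8}$$
So the right-hand side of (8) bounds the second term in (6).

Adding the two bounds, we obtain $c-U(\tau,F)\le Lv\,\mathbb E[Z]=Lc$. Thus the deadline rule guarantees $1-L$, and by part (i) it is optimal. ∎

**Proof of Lemma 3.** Write $j=j(z)$ and $T=T(y)$. If $j=0$, the claim follows from
$$g_T(\beta(v))\Big(1-\frac{y}{vz}\Big)\le M(T,y)\le L.$$

Let $j\ge1$. Then $T_0\ge T\ge T(z)>j\ge1$, so $L>1-\delta$. As $L\le1/2$, this forces $\delta>1/2$. By our assumption, $s:=\sqrt{x_0}\ge1/6$.

*Step 1. We show that $L\ge\ell:=(1-s)/2$.* If $s>\delta$, then $L>1-\delta>1-s$. If $s\le\delta$, then $\delta=s+(1-s)\beta(s)$. By convexity of $g_{T_0}$ and the identity $1-s=1-x_0/s$,
$$1-L=g_{T_0}(\delta)\le s+(1-s)\,g_{T_0}(\beta(s))\le s+M(T_0,x_0)=s+L.$$

*Step 2. We show that*
$$\frac{u^2(1-u)}{1+u}\,\big(L^{-1/2}-1\big)^2\le s^2\quad\text{whenever } s<u<1. \tag{9}$$
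By Step 1, we may replace $L$ by $\ell$.

Suppose that $s\ge1/2$, so $\ell\le1/4$. The first factor in (9) is at most $(1-u)/2\le\ell$. Hence the product is at most $(1-\sqrt\ell)^2\le(1-2\ell)^2=s^2$.

Suppose that $1/6\le s\le1/2$. On $[0,1]$ the first factor is maximized at $u=(\sqrt5-1)/2$, where it equals $(5\sqrt5-11)/2<1/11$. So it suffices to check that
$$\sqrt{2/(1-s)}-1\le\sqrt{11}\,s.$$
The left-hand side is convex in $s$, so only the endpoints matter. At $s=1/6$ we have $\sqrt{2.4}-1<0.55<\sqrt{11}/6$. At $s=1/2$ we have $1<\sqrt{11}/2$.

*Step 3. We derive a contradiction from the failure of the lemma.* Suppose that the inequality in the lemma fails at $v=v_2$. Since $g_T(\beta)=\beta^jg_{T-j}(\beta)$, we then have
$$P_2\Big(1-\frac{y}{v_2z}\Big)>L,\qquad\text{where } P_2=g_{T-j}(\beta(v_2)).$$
Since $j<T(z)$, we have $M(j,z)>L$. So there is $v_1\in(0,\delta]$ with
$$P_1\Big(1-\frac z{v_1}\Big)>L,\qquad\text{where } P_1=\beta(v_1)^j.$$
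Let $P_{\min}$ and $P_{\max}$ be the smaller and the larger of $P_1$ and $P_2$. Put $p=L/P_{\max}$, $q=L/P_{\min}$, and $u=\sqrt{v_1v_2}$. The last two displays give $L\le p\le q<1$ and
$$s^2\le y<u^2(1-p)(1-q). \tag{10}$$
In particular, $s<u<1$.

We will show that $v=u^2\in(0,\delta]$ violates $M(T,y)\le L$. For $i=1,2$ let $\lambda_i=(1-v_i)/(1-u^2)\in(0,1)$. Then $1-\beta(u^2)=\lambda_i(1-\beta(v_i))$. Moreover, $\lambda_1+\lambda_2=1+\eta$, where
$$0<\eta=\frac{(1-v_1)(1-v_2)}{1-u^2}\le\frac{1-u}{1+u}.$$
Let $P=g_T(\beta(u^2))$. Applying (5) to both $g_j$ and $g_{T-j}$, we obtain
$$P\ge P_1^{\lambda_1}P_2^{\lambda_2}\ge P_{\min}P_{\max}^{\eta}.$$
The last inequality holds because the exponents sum to $1+\eta$ and the exponent of $P_{\min}$ is at most 1. By concavity of $x\mapsto x^\eta$ and because $q<1$,
$$\frac LP\le q\Big(\frac pL\Big)^\eta\le q+p\,\eta\Big(\frac1L-\frac1p\Big). \tag{11}$$

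Next, the inequality of arithmetic and geometric means gives
$$(1-p)\Big(\frac1L-\frac1p\Big)=\frac1L+1-\frac pL-\frac1p\le\big(L^{-1/2}-1\big)^2.$$
Combining this with the bound on $\eta$, (9), and (10), we find
$$u^2(1-p)\,\eta\Big(\frac1L-\frac1p\Big)\le s^2<u^2(1-p)(1-q).$$
So $\eta(1/L-1/p)<1-q$, and (11) yields $1-L/P\ge(1-p)(1-q)$.

By (10), $y<u^2(1-L/P)$, which means that $P(1-y/u^2)>L$. This contradicts $M(T,y)\le L$. ∎

### A.4. Proof of Theorem 3

*The record rule guarantees $w_n/k$.* Write $\sigma(x)=1-F(x)$. By Lemma 1(a), it suffices to show that the rule earns at least $(w_n/k)\int_0^\infty\varphi(\sigma(x))\,dx$.

If $n=0$, the rule earns $\delta\int_0^\infty\sigma(x)\,dx$, and the claim follows from $\varphi(\sigma)\le k\sigma$.

Let $n\ge1$. The rule stops in round $t>n$ exactly when offer $t$ is the best of the first $t$ offers and the best of the first $t-1$ offers is among the first $n$. This event has probability $n/(t(t-1))$. It depends only on the ranks of the first $t$ offers, so it is independent of their maximum. By Lemma 1(b),
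$$U(\tau,F)=\int_0^\infty\sum_{t>n}\frac{n\delta^t}{t(t-1)}\big(1-F(x)^t\big)\,dx\ \ge\ \int_0^\infty\sum_{t>n}\frac{n\delta^t}{t-1}\cdot\frac{\sigma(x)}{1+(t-1)\sigma(x)}\,dx.$$
The weights $n\delta^t/(t-1)$ sum to $w_n$. The weighted mean of $t-1$ is
$$\frac{nk\delta^n}{w_n}=\frac{k\delta^n}{S_n}<k.$$
The map $r\mapsto\sigma/(1+r\sigma)$ is convex and nonincreasing. By Jensen's inequality, the last integrand is at least $w_n\sigma(x)/(1+k\sigma(x))=(w_n/k)\varphi(\sigma(x))$.

*No rule guarantees more.* For $t\ge1$ let $C_t=w_{\max\{t,n\}}/t$. We claim that
$$tC_{t+1}+\max\{\delta^{t+1},C_{t+1}\}=w_{\max\{t,n\}}\quad\text{for all } t\ge0. \tag{12}$$
If $t\ge n$, then $C_{t+1}=S_{t+1}\le\delta^{t+1}$, and (12) reduces to (3). If $t<n$, then $C_{t+1}=w_n/(t+1)\ge S_{t+1}>\delta^{t+1}$, and both sides of (12) equal $w_n$.

Use the prior of Lemma 2 with an arbitrary $b>0$. For $t\ge1$ define
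$$N_t=\begin{cases}Y_t\max\{\delta^t,C_t\},&\text{if } x_t>Y_{t-1},\\[2pt] Y_tC_t,&\text{otherwise.}\end{cases}$$
By Lemma 2(a) and (12),
$$\mathbb E_t[N_{t+1}]\le Y_t\Big(C_{t+1}+\frac{\max\{\delta^{t+1},C_{t+1}\}}{b+t}\Big)\le Y_tC_t\le N_t\quad\text{for } t\ge1.$$
So $(N_t)$ is a nonnegative supermartingale. The first of these inequalities also holds for $t=0$. Since $\max\{\delta,C_1\}=w_n$ by (12), it gives $\mathbb E[N_1]\le w_n(1+1/b)$.

Let $\tau$ be any rule. We may assume that $\tau\ge1$, since stopping in round 0 yields nothing. If $x_\tau>Y_{\tau-1}$, then the payoff $\delta^\tau x_\tau$ is at most $N_\tau$. The remaining offers are bounded using parts (a) and (b) of Lemma 2. By optional stopping,
$$\mathbb E[U(\tau,F_\theta)]\le\mathbb E[N_1]+\sum_{t\ge0}\delta^{t+1}\,\mathbb E[x_{t+1};x_{t+1}\le Y_t]\le w_n\Big(1+\frac1b\Big)+\varepsilon\sum_{t\ge0}\delta^{t+1}\frac{b+t}{b}.$$
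The left-hand side is at least $R(\tau)\,\mathbb E[c_{F_\theta}]$. Letting $\varepsilon\to0$ and using Lemma 2(c), we obtain $R(\tau)\le(1+b)w_n/k$. Letting $b\to0$ completes the proof. ∎
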